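# Optimal Fisher-information uncertainty relation for quasi-one-dimensional atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** With the sine transform as momentum-space wave function, the position- and momentum-space Fisher information of the quasi-one-dimensional hydrogen atom have the product $I_\rho I_\gamma=8(5n^2+1)$. We show that this growth is universal and that hydrogen is its extreme case. For every attractive potential with non-negative Laplacian, a bound state with $n-1$ nodes obeys $I_\rho I_\gamma\ge 40n^2-c_1n$, where $c_1$ is an absolute constant. Both the coefficient 40 and the order of the remainder are optimal. We also obtain the uniform upper bound $(64+o(1))n^2$ and the explicit inequality $I_\rho I_\gamma\ge4(n^2+1)$. The results apply equally to three-dimensional s-states.

## 1. Introduction

Fisher information [1] measures how sharply a probability density varies from point to point. Since the work of Stam [2] it has served to express the uncertainty principle, and the product of its position- and momentum-space values, $I_\rho$ and $I_\gamma$, has been calculated for many solvable systems. One of these is the quasi-one-dimensional (Q1D) hydrogen atom, in which the electron is confined to $x>0$. Saha, Talukdar and Chatterjee [3] described its momentum distribution by the sine transform and found

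$$I_\rho I_\gamma=8(5n^2+1), \tag{1}$$

in agreement with the three-dimensional result [4] for $l=0$. The Fourier transform on the whole line defines a different distribution, for which the product equals 8 at every $n$ [5,6]. We use the sine transform throughout.

The general uncertainty relations do not account for the growth in (1). They give $I_\rho I_\gamma\ge4$ for real wave functions in one dimension [7] and $I_\rho I_\gamma\ge36$ for three-dimensional s-states [8], whatever the number of nodes. The closest work known to us is that of Bering [9] on $\Delta x\,\Delta p$ for even wells in the WKB approximation. Translated to our setting, it gives the semiclassical upper limit $64n^2$. It also sketches the lower limit $16\pi^2n^2/3$ as $n\to\infty$ for a fixed potential that is bounded below. This lower limit is not uniform in the potential, and hydrogen violates it.

Our aim is to find the optimal relation for a natural class of atoms containing hydrogen. Let $\mathcal V$ consist of the locally absolutely continuous potentials on $x>0$ for which

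$$x^2V'(x)\ \text{ is non-negative and non-decreasing.} \tag{2}$$

By Gauss's law these are the potentials of arbitrary spherical distributions of attracting charge. The sign of the Laplacian imposed by (2) is familiar from the theory of level ordering [10]. The class includes atoms with extended nuclei, the Stark potential $-1/x+Fx$ with $F\ge0$, the logarithmic potential and all confining power laws.

We shall prove that there are positive absolute constants $c_1,c_2,c_3,n_0$ such that, for all $V\in\mathcal V$ and all bound states with $n-1$ nodes,

$$I_\rho I_\gamma\ge40n^2-c_1n\qquad(n\ge1), \tag{3}$$

$$I_\rho I_\gamma\le64n^2(1+c_2n^{-1/3})\qquad(n\ge n_0), \tag{4}$$

$$I_\rho I_\gamma\ge4(n^2+1)\qquad(n\ge1). \tag{5}$$

The main result is (3). Its remainder cannot be reduced in order, because

$$\inf_{V\in\mathcal V}I_\rho I_\gamma\le40n^2-c_3n\qquad(n\ge n_0). \tag{6}$$

In sec. 2 we collect the properties of the wave functions. In sec. 3 we derive (4) and (5) and prove a sharp inequality for classical orbits. We establish (3) and (6) in sec. 4, where we also give some checks, and conclude in sec. 5. The constants in $O(\cdot)$, $\lesssim$ and $\asymp$ are absolute unless stated otherwise.

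## 2. Position- and momentum-space wave functions

In Hartree units a real normalized bound state with $\psi(0)=0$ satisfies

$$\psi''=-f\psi,\qquad f=2(E-V). \tag{7}$$

Put $g=xf$ and $M=g-xg'=2x^2V'$. Condition (2) says precisely that $g$ is concave and $g(0)\ge0$. In particular $f$ is non-increasing.

The function $g$ is positive somewhere, for otherwise $\psi$ could not be normalized. It is not positive everywhere, for then $f\ge\text{const}/x$ at large $x$ and $\psi$ would have infinitely many zeros. Hence there is a single turning point $b$. Beyond it $|\psi|$ is convex and decreases exponentially. The function $P=\psi'^2+f\psi^2$ is integrable and obeys $P'=-M\psi^2/x^2\le0$. Thus $P\ge0$ everywhere, and $P\le\psi'^2$ for $x>b$.

For any smooth $h$, (7) gives the hypervirial identity [11]

$$\left(hP-h'\psi\psi'+\tfrac12h''\psi^2\right)'=\left(2h'f+hf'+\tfrac12h'''\right)\psi^2. \tag{8}$$

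Write $T=\int_0^\infty\psi'^2dx=\langle f\rangle$. The choices $h=x,x^2,x^3$ yield

$$\langle g'\rangle=-T,\qquad\langle3g+xg'\rangle=0,\qquad\langle5xg+x^2g'\rangle=-3. \tag{9}$$

Zero is the $n$th eigenvalue of $-d^2/dx^2-f$, while that of $-d^2/dx^2-Z/x+\kappa^2$ is $\kappa^2-Z^2/4n^2$. Sturm comparison therefore shows that, for $\kappa>0$,

$$g(x)\le Z-\kappa^2x\ \text{ for all }x\quad\Longrightarrow\quad Z\ge2n\kappa, \tag{10}$$

with equality only if $g=Z-\kappa^2x$.

The momentum-space wave function is

$$\varphi(p)=\sqrt{\frac2\pi}\int_0^\infty\psi(x)\sin px\,dx,\qquad p\ge0. \tag{11}$$

For the three-dimensional s-state $\psi(r)/(\sqrt{4\pi}\,r)$, the ordinary Fourier transform is $\varphi(p)/(\sqrt{4\pi}\,p)$. Everything below thus holds for such states with the standard definitions.

We also need a WKB approximation that is uniform over $\mathcal V$. Choose the unit of length so that $b=1$, and define

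$$A=\int_0^1\sqrt f\,dx,\qquad B=\int_0^1\frac{dx}{\sqrt f},\qquad C=\int_0^1\frac{x^2dx}{\sqrt f}. \tag{12}$$

In Appendix A we show that, for large $n$, $B\asymp C\asymp1/n$ and there is a number $N\asymp n$ with

$$\begin{aligned}\pi n&=A+O(1),&T&=N\,[A+O(\log n)],\\ 1&=N\,[B+O(n^{-4/3})],&\langle x^2\rangle&=N\,[C+O(n^{-4/3})].\end{aligned} \tag{13}$$

## 3. Fisher information

For $\rho=\psi^2$ and $\gamma=\varphi^2$, Parseval's relation for the cosine transform gives

$$I_\rho=\int_0^\infty\frac{\rho'^2}{\rho}dx=4T,\qquad I_\gamma=\int_0^\infty\frac{\gamma'^2}{\gamma}dp=4\langle x^2\rangle. \tag{14}$$

The product $I_\rho I_\gamma$ does not depend on the unit of length.

We begin with (5). As in the envelope method [12], we compare $g$ with its tangents, $g(y)\le M(x)+g'(x)y$. Averaging over $x$ with weight $\psi^2$ and using (9), we find $g(y)\le\langle M\rangle-Ty$. Then (10) gives $\langle M\rangle\ge2n\sqrt T$. By (9) and an integration by parts, $\langle M\rangle=4\langle g\rangle=4\int x\psi'^2dx$. Hence

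$$\int_0^\infty x\,\frac{\rho'^2}{\rho}\,dx\ge n\sqrt{I_\rho}, \tag{15}$$

with equality exactly for the states of the Coulomb potential.

Since $f$ is non-increasing, Chebyshev's inequality [13] gives $\langle g\rangle\le\langle x\rangle T$. It follows that $T\langle x\rangle^2\ge n^2/4$. Adding the Heisenberg inequality $T(\langle x^2\rangle-\langle x\rangle^2)\ge1/4$, we obtain (5).

For large $n$, (13) and (14) give

$$I_\rho I_\gamma=16R\,n^2\left[1+O(n^{-1/3})\right],\qquad R=\frac{\pi^2C}{AB^2}. \tag{16}$$

We now find the range of $R$. Here $g$ may be any positive concave function on $(0,1)$, and we allow $g(1)>0$. Multiplying $g$ by a constant leaves $R$ unchanged, so we take $B=\pi/2$.

Let $x(t)$, $0\le t\le\pi/2$, be the classical orbit $\dot x=\sqrt{f(x)}$ from $0$ to $1$. Then

$$A=\int\dot x^2dt,\qquad C=\int x^2dt,\qquad R=\frac{4C}{A},\qquad\ddot x=-\frac{M}{2x^2}\le0.$$

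Wirtinger's inequality [13] gives $C\le A$, with equality only for $x=\sin t$. This recovers Bering's upper limit $R\le4$.

For the lower limit we compare $x$ with the Kepler orbit of the same duration,

$$y=\sin^2\tau,\quad t=\tau-\sin\tau\cos\tau,\qquad\dot y^2=\frac1y-1,\quad\ddot y=-\frac1{2y^2}. \tag{17}$$

Set $q=x/y$ and $W=y\dot x-x\dot y=y^2\dot q$. Then

$$\dot W=y\ddot x+\frac q{2y}=\frac q{2y}\left(1-\frac M{q^3}\right). \tag{18}$$

Since $\sqrt x\,\dot x=\sqrt g$ is bounded, $x=O(t^{2/3})$. Concavity of $x(t)$ gives $\dot x\le x/t$. Thus $q$ is bounded and $W=O(t^{1/3})$ as $t\to0$. At the other end $W(\pi/2)=\dot x(\pi/2)\ge0$.

Suppose that $W$ is negative somewhere. It is then negative on an interval at whose ends it vanishes. On this interval $q$ decreases, so $M/q^3$ is non-decreasing. By (18), $\dot W$ can change sign there only from positive to negative, which is impossible. Hence $W\ge0$, and $q$ is non-decreasing.

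Next, (17) and (18) give

$$\frac{d}{dt}(2q^2y\dot y)=q^2(\dot y^2-1)+4q\dot q\,y\dot y,$$

$$\frac{d}{dt}(2\dot yW^2)=-y^2\dot q^2+2q\dot q\,y\dot y+4y\dot yW\ddot x.$$

Subtracting, and using $\dot x=q\dot y+y\dot q$, we obtain

$$\dot x^2-q^2=\frac d{dt}\left[2\dot y\,(q^2y-W^2)\right]+4y\dot yW\ddot x. \tag{19}$$

The bracket is $O(t^{1/3})$ as $t\to0$, and it vanishes at $t=\pi/2$. The last term is non-positive. Therefore $A\le\int q^2dt$.

Both $q$ and $y$ are non-decreasing, and the time average of $y^2$ is $5/8$. Chebyshev's inequality now gives

$$C=\int q^2y^2dt\ge\frac58\int q^2dt\ge\frac58A. \tag{20}$$

Equality requires $q$ to be constant, that is $x=y$. We have proved

$$\frac52\le R\le4. \tag{21}$$

The lower value occurs only for the Coulomb case $g\propto1-x$, and the upper value only for the oscillator $f\propto1-x^2$. Equations (16) and (21) prove (4).

They also show that the extreme case is unique. The concave functions $g/\max g$ lie between $x(1-x)$ and $1$ on $(0,1)$. Any sequence of them has a locally uniformly convergent subsequence, along which $R$ converges by dominated convergence. Consequently, if $n\to\infty$ and $I_\rho I_\gamma/n^2\to40$, every limit of $g/\max g$ is a positive multiple of $1-x$.

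## 4. Uncertainty relation

To reach the remainder in (3) we must improve on (16) near the Coulomb potential. For any $\lambda>0$ write

$$g=\lambda^2(1-x-v). \tag{22}$$

The three relations (9) then give the exact formulas

$$\frac T{\lambda^2}=1+\langle v'\rangle,\qquad\frac85\langle x^2\rangle=1+\frac4{5\lambda^2}-\langle Dv\rangle, \tag{23}$$

where

$$Dv=\left(1+\tfrac43x\right)v+\left(\tfrac13x+\tfrac4{15}x^2\right)v'.$$

The quantity to be estimated is

$$L=\log\frac{I_\rho I_\gamma}{40n^2}=\log\frac{\lambda^2}{4n^2}+\log\frac T{\lambda^2}+\log\frac{8\langle x^2\rangle}5. \tag{24}$$

Suppose that (3) fails for every $c_1$. Then there is a sequence of potentials and states with $(I_\rho I_\gamma-40n^2)/n\to-\infty$, and necessarily $n\to\infty$. By sec. 3 we may assume that $g/\max g$ tends to a positive multiple of $1-x$.

Draw a tangent to $g$ at $x=0.9$. Change the unit of length by a factor tending to one, so that this tangent becomes $\lambda^2(1-x)$. Its point of contact $a$ tends to $0.9$. In (22) the function $v$ is now convex and non-negative, with $v(a)=0$. From (13) we have $\lambda\sim2n$, $N/\lambda\to2/\pi$ and $T/\lambda^2\to1$.

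On $(0,a]$ write $g=\lambda^2(1-x)(1-\sigma)^2$ with $0\le\sigma<1$. The function $\sigma$ is non-increasing, vanishes at $a$ and tends pointwise to zero. We measure the deviations from hydrogen on the two sides of $a$ by

$$\Delta_1=\int_0^a\frac{\sigma\,dx}{\sqrt x}=2\int_0^a\sqrt x\,|\sigma'|\,dx,\qquad\Delta_2=\int_a^\infty v'\psi^2dx\ge0. \tag{25}$$

Dominated convergence gives $\Delta_1\to0$.

Put $\chi=2(1-x)\sigma$ and $w=\sqrt{x/(1-x)}$. In Appendix B we show that, for fixed polynomials $\alpha_0$ and $\alpha_1$,

$$\int_0^a(\alpha_0v+\alpha_1v')\psi^2dx=\frac2\pi\int_0^a(\alpha_0\chi+\alpha_1\chi')\,w\,dx+o(\Delta_1)+O\!\left(\frac1n+\sqrt{\frac{\Delta_1}n}\right). \tag{26}$$

The right side is $O(\Delta_1+1/n)$. The first formula of (23) therefore implies $\Delta_2\to0$.

For $x\ge a$ convexity gives $0\le v\le(x-a)v'$. If $a\ge0.89$ and $a\le x\le1.01$, it follows that

$$0\le Dv\le\left[\left(1+\tfrac43x\right)(x-a)+\tfrac13x+\tfrac4{15}x^2\right]v'\le0.9\,v'.$$

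For $x\ge1.01$ we have $Dv\lesssim x^2v'$ and

$$\lambda^2v'\psi^2\le(M/x-f)\psi^2\le-xP'+\psi'^2.$$

Since $0\le P\le\psi'^2$ there, an integration by parts and (A7) show that this region contributes $O(1/n)$. Thus

$$0\le\int_a^\infty(Dv)\,\psi^2dx\le0.9\,\Delta_2+O(1/n). \tag{27}$$

Finally, $g\le\lambda^2(1-x)$ beyond $a$, so $A\le\pi\lambda/2-\lambda\int_0^a\sigma w^{-1}dx$. The first relation of (13) gives

$$\log\frac{\lambda^2}{4n^2}\ge\frac2\pi\int_0^a\frac\chi x\,w\,dx-O(1/n). \tag{28}$$

We insert (23) and (26)–(28) in (24). The quadratic terms of the logarithms are $O((\Delta_1+\Delta_2+1/n)^2)$, so

$$L\ge\frac2\pi\int_0^a\left(\frac\chi x+\chi'-D\chi\right)w\,dx+\frac{\Delta_2}{10}-o(\Delta_1+\Delta_2)-O\!\left(\frac1n+\sqrt{\frac{\Delta_1}n}\right). \tag{29}$$

Two integrations by parts turn the integral into

$$\int_0^a\sigma\,\frac{1-3x+\frac85x^3}{\sqrt{x(1-x)}}\,dx=\int_0^a\sqrt{x(1-x)}\left(2-\tfrac23x-\tfrac8{15}x^2\right)|\sigma'|\,dx.$$

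For $a\le0.91$ this is at least $0.12\,\Delta_1$. The positive terms in (29) absorb the error terms up to $O(1/n)$. Hence $L\ge-O(1/n)$, contrary to our supposition. This proves (3).

To prove (6) we move a fraction $\epsilon$ of the nuclear charge onto a small spherical shell. In (22) take

$$v=\epsilon\,(1-x/d)_+,\qquad d=\beta/n^2,\qquad0\le\epsilon\le1, \tag{30}$$

where $\beta$ is a small fixed number and $\lambda(\epsilon)$ is fixed by requiring $n-1$ nodes. These potentials belong to $\mathcal V$. We have $\lambda(0)=2n$, and (13) gives $\lambda\sim2n$ and $T\sim\lambda^2$ uniformly in $\epsilon$. For $u(\epsilon)=\log(\lambda^2/4n^2)$, the Hellmann–Feynman theorem gives

$$u'=\frac{\lambda^2}T\left\langle\frac{(1-x/d)_+}x\right\rangle.$$

On $(0,2d)$ we have $0\le f\le\lambda^2/x$, so $\psi=\psi'(0)\,x\,[1+O(\beta)]$. With $\mu=d^2\psi'(0)^2$ it follows that

$$u'=\frac\mu6\,[1+O(\beta)+o(1)],\qquad\langle v'\rangle=-\frac{\epsilon\mu}3\,[1+O(\beta)],\qquad\langle Dv\rangle=O(\mu d). \tag{31}$$

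Moreover $\mu\asymp1/n$, with constants depending on $\beta$. Indeed, the point $x_0$ of Appendix A satisfies $2d\le x_0\lesssim n^{-2}$. Monotonicity of $P$ gives $\psi'(0)^2\ge P(x_0)\gtrsim n^3$, while (A6) gives $n^2\mu\asymp\int_d^{2d}f\psi^2dx\lesssim n$.

For small $\beta$ and large $n$ we thus have $k_1/n\le u'\le k_2/n$ with fixed positive $k_1,k_2$. From (23), (24) and (31),

$$L\le u-\tfrac32\epsilon u'+O(n^{-2})=-\tfrac32\epsilon^{5/3}\left(\epsilon^{-2/3}u\right)'+O(n^{-2}). \tag{32}$$

The function $\epsilon^{-2/3}u$ is at most $k_1/2n$ at $\epsilon_0=(k_1/2k_2)^3$ and at least $k_1/n$ at $\epsilon=1$. Its derivative is therefore at least $k_1/2n$ at some point of $(\epsilon_0,1)$. At that point (32) gives $L\le-\text{const}/n$, which proves (6).

Some checks are in order. For $v=0$ and $\lambda=2n$, (23) reproduces (1) exactly. The oscillator has $I_\rho I_\gamma=4(4n-1)^2$, so the coefficient 64 in (4) is optimal. For the logarithmic and linear potentials (16) gives $I_\rho I_\gamma/n^2\to32\pi/\sqrt3$ and $32\pi^2/5$, respectively. Both values lie between 40 and 64.

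The requirement that $x^2V'$ be non-decreasing cannot be dropped. Let $e=(n-1)\pi\epsilon$, and take $\psi$ proportional to $\epsilon\sin(x/\epsilon)$ on $(0,e)$ and to $(-1)^{n-1}(x-e)\exp[-(x-e)^2/2]$ beyond $e$. For $\epsilon^2\le1/3$ this is a bound state with $n-1$ nodes in a non-decreasing potential. As $\epsilon\to0$ its Fisher product tends to 36. Attraction alone therefore allows no improvement of the bound of ref. 8 at any $n$.

## 5. Conclusion

Among all atoms whose electron is bound by a spherical distribution of attracting charge, the least Fisher product at level $n$ lies between $40n^2-c_1n$ and $40n^2-c_3n$ for large $n$. The Q1D hydrogen value (1) is thus minimal to leading order, and a finite nucleus lowers it by a term of order $n$. The coefficient 40 comes from the extremal property (20) of the Kepler orbit.

Our proof of (3) uses compactness and does not give a numerical value of $c_1$. For a specified level the explicit relation (5) is available, and it exceeds 36 for every $n\ge3$. We have not determined the exact coefficient of $n$ or the best remainder in (4), and we have not treated non-zero angular momentum.

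## Appendix A: Derivation of (13)

Let $b=1$ and $\Lambda^2=\max g$. By concavity $g/(1-x)$ is non-decreasing on $(0,1)$, where also

$$\Lambda^2(1-x)\le f\le\frac{\Lambda^2}x,\qquad-\frac g{1-x}\le g'\le f,\qquad0\le M\le\frac g{1-x}. \tag{A1}$$

For $x>1$ we have $g\le-\Lambda^2(x-1)$. Thus $A\asymp\Lambda$ and $B\asymp C\asymp1/\Lambda$. Since $g\le\Lambda^2(2-x)$, (10) gives $\Lambda\ge n$, so $\Lambda$ is large.

The function $\zeta=x(1-x)\sqrt f$ is log-concave and lies between $\Lambda x(1-x)^{3/2}$ and $\Lambda\sqrt x\,(1-x)$. The set where $\zeta\ge1$ is therefore an interval $[x_0,x_1]$ containing $1/2$. With $\delta=1-x_1$,

$$\Lambda^{-2}\le x_0\lesssim\Lambda^{-1},\qquad\Lambda^{-1}\le\delta\lesssim\Lambda^{-2/3},\qquad f(x_0)\asymp x_0^{-2},\qquad f(x_1)\asymp\delta^{-2}. \tag{A2}$$

On this interval we make the modified Prüfer substitution [14], $\psi=rf^{-1/4}\sin\theta$ and $\psi'=rf^{1/4}\cos\theta$. With $\eta=f'/f^{3/2}$ it gives

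$$\theta'=\sqrt f\left(1+\tfrac14\eta\sin2\theta\right),\qquad\frac{r'}r=-\tfrac14\eta\sqrt f\cos2\theta. \tag{A3}$$

By (A1), $|f'|/f\le1/[x(1-x)]$. Hence $|\eta|\le1/\zeta\le1$, and $\theta$ increases.

For a subinterval $J$ and a function $F$ of bounded variation define

$$\|F\|_J=\sup_J|F|+\operatorname{Var}_JF+\int_J\frac{|F|\,dx}{x(1-x)}.$$

Writing $\sqrt f=\theta'-(f'/4f)\sin2\theta$ and integrating by parts, we get

$$\left|\int_JF\sqrt f\,e^{2i\theta}dx\right|\le\|F\|_J. \tag{A4}$$

Divide the interval $J$ between $x$ and $1/2$ into dyadic pieces, on each of which the distance to the nearer end of $(0,1)$ changes by at most a factor two. On each piece $f$ and $\zeta$ change by bounded factors. Since $|\eta|$ is the product of the monotone functions $M$, $x^{-2}$ and $f^{-3/2}$, (A1) shows that its norm on the piece is $O(1/\zeta)$.

The monotonicity of $g/(1-x)$ and of $f$ gives

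$$\frac{\zeta(x')}{\zeta(x)}\gtrsim\sqrt{\frac{x'}x}\quad(x<x'\le\tfrac12),\qquad\frac{\zeta(x')}{\zeta(x)}\gtrsim\frac{1-x'}{1-x}\quad(\tfrac12\le x'<x).$$

Summing a geometric series, we find $\|\eta\|_J\lesssim1/\zeta(x)$.

Set $2N=r(1/2)^2$. Equations (A3) and (A4) now give $r^2\asymp N$, $r^2=2N[1+O(1/\zeta)]$ and

$$\theta(x_1)-\theta(x_0)=\int_{x_0}^{x_1}\sqrt f\,dx+O(1).$$

Since $\psi^2=r^2(1-\cos2\theta)/(2\sqrt f)$, another use of (A4) yields

$$\int_JF\psi^2dx=N\left[\int_J\frac{F\,dx}{\sqrt f}+O(\|F/f\|_J)\right]. \tag{A5}$$

Take $J=[x_0,x_1]$. For $F=f$ the norm in (A5) is $O(\log\Lambda)$. For $F=1$ and $F=x^2$ it is $O(\Lambda^{-4/3})$. To see this, note that $1/f$ is monotone, that $1/f\lesssim\Lambda^{-2}$ on $[x_0,1/2]$, and that on $[1/2,x_1]$

$$\frac1f\lesssim\min\left\{\frac{\Lambda^{-2}}{1-x},\ \delta^2\right\}\le\Lambda^{-4/3}\left(\frac\delta{1-x}\right)^{2/3}.$$

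Three regions remain.

On $(0,x_0)$ we have $\Lambda^2\lesssim f\lesssim1/(xx_0)$. Thus $\int\sqrt f\,dx=O(1)$ and $\int f^{-1/2}dx=O(\Lambda^{-2})$, and Sturm comparison with a Bessel equation allows only $O(1)$ zeros. Here $f+g'\ge f/2$, so (8) with $h=x$ gives

$$\int_0^{x_0}f\psi^2dx\le2\,[xP-\psi\psi']_{x=x_0}\lesssim N. \tag{A6}$$

In particular $\int_0^{x_0}\psi^2dx\lesssim N\Lambda^{-2}$.

On $(x_1,1)$ we have $(1-x)\delta^{-3}\lesssim f\lesssim\delta^{-2}$. Thus $\int\sqrt f\,dx=O(1)$ and $\int f^{-1/2}dx=O(\delta^2)$, and there are $O(1)$ zeros. Also $\psi'^2\le P(x_1)\lesssim N/\delta$, whence $\psi^2\lesssim N\delta$. This gives $\int f\psi^2dx\lesssim N$ and $\int\psi^2dx\lesssim N\delta^2$.

On $(1,\infty)$ there are no zeros, and $\int|f|\psi^2dx\le|\psi(1)\psi'(1)|\lesssim N$. Put $\ell=\Lambda^{-2/3}$. Since $-f\ge1/(2\ell^2)$ for $x\ge1+\ell$, comparison with an exponential and the convexity of $|\psi|$ give

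$$\psi^2\lesssim N\ell\,e^{-(x-1)/\ell}\quad(x\ge1),\qquad\psi'^2\lesssim\frac N\ell\,e^{-(x-1)/\ell}\quad(x\ge1+\ell). \tag{A7}$$

Hence $\int_1^\infty x^2\psi^2dx\lesssim N\Lambda^{-4/3}$.

Adding the contributions gives $\pi n=A+O(1)$, so that $\Lambda\asymp n$, together with the other three relations of (13).

## Appendix B: Derivation of (26)

Let $F=\alpha_0v+\alpha_1v'$. The change of unit in sec. 4 affects only the constants in Appendix A. On $(0,a]$ we have $\lambda^2x\lesssim g\le\lambda^2$, and $M/g$ is bounded.

On $(0,x_0)$, $|F|\lesssim f/\lambda^2$. By (A6) and the estimates preceding it, this interval contributes $O(1/n)$ both to $\int F\psi^2dx$ and to $N\int Ff^{-1/2}dx$.

On $J=[x_0,a]$ we use (A5). By (22), $\lambda^2F/f$ is a combination, with polynomial coefficients, of $x$, $\lambda^2/f$ and $g'/f=1-M/g$. Put $K=1+\log[\lambda^2/g(x_0)]$. Since $g$ is concave and $g\gtrsim\max\{g(x_0),\lambda^2x\}$ on $J$,

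$$\int_J\frac{\lambda^2}g\,dx\lesssim K,\qquad\int_J\frac{|g'|}g\,dx\lesssim K.$$

The function $\lambda^2/f$ is monotone and bounded. Because $M$ is non-decreasing, an integration by parts gives

$$\operatorname{Var}_J\frac Mg\le\int_J\frac{dM}g+\int_J\frac{M|g'|}{g^2}dx\lesssim1+\int_J\frac{|g'|}g\,dx.$$

Therefore $\|F/f\|_J\lesssim K/\lambda^2$.

If $\sigma(x_0)\le1/2$, then $K=O(1)$. Otherwise $\Delta_1\ge\sqrt{x_0}$, and (A2) gives $\lambda^2/g(x_0)\asymp\lambda^2x_0\le(\lambda\Delta_1)^2$. In both cases $K\lesssim1+\sqrt{\lambda\Delta_1}$. With $s=1-\sigma$ we have obtained

$$\int_0^aF\psi^2dx=\frac N\lambda\int_0^a\frac Fs\,w\,dx+O\!\left(\frac1n+\sqrt{\frac{\Delta_1}n}\right). \tag{B1}$$

From $v=(1-x)(1-s^2)$ it follows that

$$\frac vs=\chi+(1-x)\frac{\sigma^2}s,\qquad\frac{v'}s=\chi'-\frac{\sigma^2}s. \tag{B2}$$

Now $s\gtrsim\sqrt x$, and the monotonicity of $\sigma$ gives $\sqrt x\,\sigma\le\Delta_1/2$. Hence $\int_0^a(\sigma^2/s)\,w\,dx\lesssim\Delta_1^2$. By (25), $\int_0^a(|\chi|+|\chi'|)\,w\,dx\lesssim\Delta_1$. Since $N/\lambda\to2/\pi$, (B1) and (B2) give (26).

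## References

[1] R. A. Fisher, Proc. Camb. Phil. Soc. **22**, 700 (1925).

[2] A. J. Stam, Inform. Control **2**, 101 (1959).

[3] A. Saha, B. Talukdar and S. Chatterjee, *Fisher information for quasi-one-dimensional hydrogen atom*, arXiv:1703.03578 (2017).

[4] E. Romera, P. Sánchez-Moreno and J. S. Dehesa, Chem. Phys. Lett. **414**, 468 (2005).

[5] J. J. Omiste, R. J. Yáñez and J. S. Dehesa, arXiv:0909.0388 (2009).

[6] O. Olendski, Eur. J. Phys. **38**, 038001 (2017); arXiv:1703.10042 (2017).

[7] P. Sánchez-Moreno, A. R. Plastino and J. S. Dehesa, J. Phys. A: Math. Theor. **44**, 065301 (2011).

[8] P. Sánchez-Moreno, R. González-Férez and J. S. Dehesa, New J. Phys. **8**, 330 (2006); J. S. Dehesa, R. González-Férez and P. Sánchez-Moreno, J. Phys. A: Math. Theor. **40**, 1845 (2007).

[9] K. Bering, *Semiclassical double-inequality on Heisenberg uncertainty relation in 1D*, arXiv:1405.6478 (2014).

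[10] H. Grosse and A. Martin, *Particle Physics and the Schrödinger Equation* (Cambridge University Press, Cambridge, 1997).

[11] J. O. Hirschfelder, J. Chem. Phys. **33**, 1462 (1960).

[12] R. L. Hall, J. Math. Phys. **24**, 324 (1983).

[13] G. H. Hardy, J. E. Littlewood and G. Pólya, *Inequalities*, 2nd edn (Cambridge University Press, Cambridge, 1952).

[14] G. Birkhoff and G.-C. Rota, *Ordinary Differential Equations*, 4th edn (Wiley, New York, 1989).
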